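\documentclass[10pt, letterpaper, onecolumn, conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage[noend]{algpseudocode}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\para}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\Pick}{\mathsf{Pick}}
\newcommand{\ROut}{\mathsf{ROut}}
\newcommand{\Fwd}{\mathsf{Fwd}}
\newcommand{\Bwd}{\mathsf{Bwd}}
\newcommand{\Bottom}{\textnormal{\textsc{Bottom}}}
\newcommand{\PeelMec}{\textnormal{\textsc{PeelMec}}}

\begin{document}

\title{A Simple Near-Linear Symbolic Algorithm for Maximal End-Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short symbolic algorithm for the maximal end-component (MEC)
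decomposition of Markov decision processes (MDPs).
For MDPs with $n$ vertices and every $0<\epsilon\le 1/2$, Chatterjee,
Dvo\v{r}\'ak, Henzinger, and Svozil (2021) showed that
$O(n^{2-\epsilon}\log n)$ symbolic operations and $O(n^{\epsilon}\log n)$
symbolic space suffice. Their proof combines graph separators, the collapsing
of end-components, incremental end-component detection, and a linear-time
symbolic SCC algorithm.
We prove their theorem with none of these tools, using only breadth-first
searches of bounded depth. The simpler argument also yields a stronger bound:
our algorithm is deterministic and takes $O(n\log n)$ symbolic operations and
$O(\log n)$ symbolic space, so it meets every point of the trade-off at once.

The same search procedure computes the almost-sure winning sets of
reachability and parity objectives with near-linearly many symbolic operations
and logarithmic symbolic space.
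\end{abstract}

\section{Introduction}
Many questions about a probabilistic system reduce to finding the parts of its
state space in which it can remain forever. We revisit the symbolic complexity
of this task. We first recall the problem, the model, and the known bounds, and
then explain our result.

\para{MEC decomposition.}
A Markov decision process (MDP) is a directed graph in which each vertex is
either controlled by a player or random. An end-component is a strongly
connected vertex set that cannot be left from any of its random vertices.
The MEC decomposition problem asks for all maximal end-components (MECs).
Without random vertices, these are the strongly connected components (SCCs).

\para{Applications.}
Under any strategy, the vertices visited infinitely often form an end-component
with probability one. For this reason, algorithms for $\omega$-regular and
long-run objectives in MDPs commonly begin by computing the
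MECs~\cite{CY95,dA97,BK08}.

\para{Symbolic model and algorithms.}
A symbolic algorithm handles whole sets of vertices, represented for instance
by binary decision diagrams. It may combine sets and ask for the predecessors
or successors of a set. Its cost is measured by the number of these operations
and by the number of sets it holds at one time.

\para{Previous results and main open question.}
Let $n$ and $m$ be the numbers of vertices and edges.
\begin{itemize}
\item \emph{Standard RAM model algorithms.}
The algorithms closest to ours repeatedly remove a bottom SCC from the MDP.
In this way Chatterjee and Henzinger~\cite{CH14} obtained time
$O(\min(m^{1.5},n^2))$, and expected near-linear time was reached
in~\cite{CDHS19}.

\item \emph{Symbolic algorithms.}
The SCCs of a graph, and in particular its bottom SCCs, can be computed with
$O(n)$ operations~\cite{GPP03,LSS23,JJPP24}. Repeated SCC computations give the
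MECs with $O(n^2)$ operations and $O(\log n)$ space; the empirically faster
algorithm of Bansal and Singh~\cite{BS25} has the same bounds.
Lock-step search gives $O(n\sqrt m)$ operations and $O(\sqrt m)$
space~\cite{CHLOT18}. The main theorem of Chatterjee, Dvo\v{r}\'ak, Henzinger,
and Svozil~\cite[Theorem~2]{CDHS21} gives $O(n^{2-\epsilon}\log n)$ operations
and $O(n^\epsilon\log n)$ space for every $0<\epsilon\le 1/2$.
\end{itemize}
We know of no other proof of the last result. Its authors asked whether fewer
than $\widetilde O(n^{1.5})$ operations suffice.

\para{Our contributions.}
We give a self-contained proof that $O(n\log n)$ operations and $O(\log n)$
space suffice (Theorem~\ref{thm:main}). This implies the theorem
of~\cite{CDHS21} for all $\epsilon$ and answers their question.
The algorithm of~\cite{CDHS21} distinguishes small from large diameter, cuts
the graph along the separators of~\cite{CHILP16}, recurses on SCCs, and
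reinserts the separator vertices while collapsing end-components.
Ours has no recursion, calls no SCC decomposition algorithm, and never changes
the edge relation.

\para{Technical contribution.}
We show how to find a bottom SCC with $O(k\log n)$ operations whenever there is
one with at most $k$ vertices. The procedure elects one vertex in each small
bottom SCC, processing the vertex numbers one bit at a time. Along the way it
disconnects the remaining candidates from one another, so that all of them can
be tested by the same three searches. Doubling $k$ then finds a bottom SCC $C$
at cost $O(|C|\log n)$, and the removal of $C$ pays for the search.

Several ingredients come from earlier work. Removing bottom SCCs, doubling a
size bound, and charging the search to the component found is the scheme
of~\cite{CH14}. The bitwise elimination of candidates follows the ruling-set
algorithm of Awerbuch, Goldberg, Luby, and Plotkin~\cite{AGLP89}. Separating
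clusters by discarding boundary vertices, once for each bit, appears in the
network decomposition of Rozho\v{n} and Ghaffari~\cite{RG20}. Our observation
is that these two distributed techniques fit the symbolic search for bottom
SCCs: a small bottom SCC is never split by a round of the election and has no
outgoing edge, so none of its vertices is ever discarded.

\para{Implications.}
Symbolic algorithms that work with vertex sets, as ours does, need $\Omega(n)$
operations already for SCCs~\cite{CDHL18}. Among them our bound is optimal up
to a logarithmic factor. Section~\ref{sec:parity}, which is not needed for the
main theorem, uses the same procedure to improve the bounds of~\cite{CDHS21}
for almost-sure reachability and parity objectives.

\section{Preliminaries}

\para{Markov Decision Processes (MDPs).}
An MDP $P$ consists of a finite directed graph $G=(V,E)$, a partition of $V$
into player-1 vertices $V_1$ and random vertices $V_R$, and, for each random
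vertex, a probability distribution whose support is its set of successors.
The values of the probabilities play no role here. As in~\cite{CDHS21}, every
vertex has a successor and there are no self-loops, so $n=|V|\ge 2$.
For $S\subseteq V$, let $\ROut(S)$ be the set of random vertices of $S$ that
have an edge to $V\setminus S$.

\para{Graphs.}
We write $G[S]$ for the subgraph induced by $S$. Paths are directed, may repeat
vertices, and may have length zero. A nonempty set $C$ is \emph{strongly
connected} if $G[C]$ has a path from each of its vertices to each other one.
A \emph{bottom SCC} of $G[S]$ is a strongly connected set $C\subseteq S$ with
no edge to $S\setminus C$. Every vertex of $S$ has a path in $G[S]$ to some
bottom SCC. A strongly connected subset of $S$ that meets a bottom SCC is
contained in it.

\para{Maximal End-Component (MEC) Decomposition.}
An \emph{end-component} (EC) is a strongly connected set $C$ with
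$\ROut(C)=\emptyset$. It is \emph{trivial} if $|C|=1$. A \emph{MEC} is an EC
that lies in no larger EC. The \emph{MEC decomposition} consists of the MECs
and the set of vertices outside all MECs. We report trivial MECs as well; they
can be filtered out with one cardinality test each.

\subsection{Symbolic Model of Computation}
We work in the model of~\cite{CDHS21} and need only its operations on vertex
sets.

\para{Set-Based Symbolic Operations.}
Each of the following counts as one operation: a union, intersection,
difference, or comparison of two sets; the cardinality of a set; the choice
$\Pick(X)$ of an arbitrary vertex of a nonempty set $X$; and the computation of
\[
\Pre(X)=\{u \mid (u,v)\in E \text{ for some } v\in X\}
\quad\text{or}\quad
\Post(X)=\{v \mid (u,v)\in E \text{ for some } u\in X\}.
\]
Thus $\ROut(S)=S\cap V_R\cap\Pre(V\setminus S)$ costs $O(1)$ operations.

\para{Set-Based Symbolic Space.}
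The symbolic space of an algorithm is the largest number of sets it holds at
any moment. As in~\cite{CDHS21}, each MEC is output when it is found and is not
kept.

\section{Algorithmic Tools}

\subsection{Bounded Searches and Bit Sets}\label{ss:basic}
For $U,X\subseteq V$, let $\Bwd_U^k(X)$ be the set of vertices of $U$ that have
a path of length at most $k$ in $G[U]$ to a vertex of $X\cap U$. It is obtained
from $Y=X\cap U$ by repeating $Y\gets Y\cup(\Pre(Y)\cap U)$ exactly $k$ times.
Using $\Post$ instead gives the set $\Fwd_U^k(X)$ of vertices reached from
$X\cap U$ by such paths. For $k\ge1$, either search takes $O(k)$ operations and
$O(1)$ sets.

Let $\ell=\lceil\log_2 n\rceil$. Once, at the start, we enumerate $V$ with
$\Pick$ and number its vertices $0,\dots,n-1$. We add each vertex to the
\emph{bit set} $B_i$, for $1\le i\le\ell$, if the $i$-th bit of its number is
one. This takes $O(n\log n)$ operations, and only $B_1,\dots,B_\ell$ are kept.
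Two vertices that belong to exactly the same bit sets are equal.

\subsection{Small Bottom SCCs}
The procedure $\Bottom(S,k)$ in Figure~\ref{alg:bottom} maintains a set $R$ of
\emph{candidates} and a working set $W$. Round $i$ divides $S$ into two
\emph{sides}: the set $X$ of vertices that reach a candidate in $B_i$ within
$k$ steps, and the set $S\setminus X$. Candidates in $X\setminus B_i$ withdraw,
and every vertex with an edge to the opposite side leaves $W$.
After the last round the procedure tests all remaining candidates together.

\begin{figure}[ht]
\begin{algorithmic}[1]
\Procedure{Bottom}{$S,k$}
  \State $R\gets S$; $W\gets S$;\label{l:init}
  \For{$i=1,\dots,\ell$}
    \State $X\gets\Bwd_S^k(R\cap B_i)$;\label{l:X}
    \State $R\gets (R\cap B_i)\cup(R\setminus X)$;\label{l:R}
    \State $W\gets W\setminus\bigl((X\cap\Pre(S\setminus X))
            \cup(\Pre(X)\setminus X)\bigr)$;\label{l:W}
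  \EndFor
  \State $F\gets\Fwd_W^k(R)\cap\Bwd_W^k(R)$;\label{l:F}
  \State $Q\gets R\setminus\Bwd_S^{k+1}(S\setminus F)$;\label{l:Q}
  \If{$Q=\emptyset$} \Return $\emptyset$; \EndIf
  \State \Return $\Fwd_S^k(\{\Pick(Q)\})$;
\EndProcedure
\end{algorithmic}
\caption{Searching $G[S]$ for a bottom SCC, with size parameter $k\ge 1$.}
\label{alg:bottom}
\end{figure}

\begin{lemma}\label{lem:elect}
When the for-loop of $\Bottom(S,k)$ ends, the following hold.
\begin{enumerate}
\item[(a)] No path in $G[W]$ leads from a vertex of $R$ to a different vertex
of $R$.
\item[(b)] Every bottom SCC $C$ of $G[S]$ with $|C|\le k$ satisfies
$C\subseteq W$ and $C\cap R\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take a path in the final graph $G[W]$ from $r$ to $r'$, both in the final
set $R$, and fix a round $i$. No vertex of the path was removed at
Line~\ref{l:W}, so no edge of the path changes sides. Hence $r$ and $r'$ are on
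the same side in round $i$. As $R\cap B_i\subseteq X$, a candidate that
survives Line~\ref{l:R} lies in $X$ if and only if it lies in $B_i$.
So $r$ and $r'$ agree in bit $i$. This holds for every $i$, and thus $r=r'$.

(b) Both properties hold initially, and we show that each round preserves them.
From any vertex of $C$, the vertices reachable in $G[S]$ are exactly those of
$C$, and each is reachable within $k$ steps. If $C$ meets $R\cap B_i$, then
$C\subseteq X$ and the candidates in $C\cap B_i$ survive. Otherwise
$C\cap X=\emptyset$ and all candidates in $C$ survive. In both cases $C$ lies
on one side. Since it has no edge to $S\setminus C$, Line~\ref{l:W} removes
none of its vertices.
\end{proof}

\begin{lemma}\label{lem:bottom}
$\Bottom(S,k)$ returns either $\emptyset$ or a bottom SCC of $G[S]$. It does
not return $\emptyset$ if $G[S]$ has a bottom SCC with at most $k$ vertices.
It uses $O(k\log n)$ symbolic operations and $O(1)$ sets besides the bit sets.
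\end{lemma}
\begin{proof}
Let $r\in Q$, and let $u$ be the end of any path of length at most $k+1$ from
$r$ in $G[S]$. By Line~\ref{l:Q}, the whole path lies in $F\subseteq W$.
Since $u\in F$, there are $r',r''\in R$ such that $G[W]$ has paths of length at
most $k$ from $r'$ to $u$ and from $u$ to $r''$. Now both $r$ and $r'$ reach
$r''$ in $G[W]$, so $r=r''=r'$ by Lemma~\ref{lem:elect}(a). Hence $u$ is
reachable from $r$ within $k$ steps, and $u$ reaches $r$.
The first fact shows that $C=\Fwd_S^k(\{r\})$ has no edge to $S\setminus C$.
The second then shows that $C$ is strongly connected. So every nonempty result
is a bottom SCC of $G[S]$.

Next, let $C$ be a bottom SCC of $G[S]$ with $|C|\le k$. By
Lemma~\ref{lem:elect}(b), $C\subseteq W$ and $C$ contains some $r\in R$.
Distances in $G[C]$ are less than $k$, so $C\subseteq F$. No path in $G[S]$
from $r$ leaves $C$, and therefore $r\in Q$.

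Finally, the procedure performs at most $\ell+4$ searches of depth at most
$k+1$ and $O(\ell)$ further operations, all on a constant number of set
variables.
\end{proof}

\section{Symbolic MEC Decomposition}

\subsection{Algorithm Description}
The algorithm $\PeelMec$ in Figure~\ref{alg:mec} keeps the set $S$ of vertices
that are not yet classified. If some random vertices have an edge out of $S$,
it moves them to the set $N$ of vertices outside all MECs. Otherwise it finds a
bottom SCC of $G[S]$ by doubling $k$, outputs it, and removes it.

\begin{figure}[ht]
\begin{algorithmic}[1]
\Procedure{PeelMec}{$P$}
  \State compute $B_1,\dots,B_\ell$; $S\gets V$; $N\gets\emptyset$;
  \While{$S\neq\emptyset$}
    \State $C\gets\ROut(S)$; $N\gets N\cup C$;
    \If{$C=\emptyset$}
      \State $C\gets$ the first nonempty result of $\Bottom(S,k)$
             for $k=1,2,4,\dots$;\label{l:double}
      \State \textbf{output} $C$;
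    \EndIf
    \State $S\gets S\setminus C$;
  \EndWhile
  \State \Return $N$;
\EndProcedure
\end{algorithmic}
\caption{The MEC decomposition by repeated removal of bottom SCCs.}
\label{alg:mec}
\end{figure}

\subsection{Correctness}
\begin{proposition}[Correctness]\label{prop:correct}
$\PeelMec(P)$ outputs exactly the MECs of $P$, each once, and returns the set
of vertices that lie in no MEC.
\end{proposition}
\begin{proof}
A nonempty graph has a bottom SCC, so Line~\ref{l:double} terminates by
Lemma~\ref{lem:bottom}. Each iteration therefore removes a nonempty set $C$
from $S$, and the removed sets partition $V$. We maintain the invariant that
every MEC that meets $S$ is contained in $S$. It holds for $S=V$.

Suppose that $C=\ROut(S)\ne\emptyset$. A MEC containing a vertex of $C$ would
contain all successors of that vertex, one of which is outside $S$. This
contradicts the invariant, so $C$ meets no MEC.

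Suppose instead that $\ROut(S)=\emptyset$, so that $C$ is a bottom SCC of
$G[S]$. A random vertex of $C$ has no edge to $V\setminus S$ and none to
$S\setminus C$. Thus $C$ is an EC, and some MEC contains it. Any MEC $M$ that
meets $C$ is a strongly connected subset of $S$, so $M\subseteq C$, and $M=C$
by maximality. Hence $C$ is a MEC and meets no other MEC.

In both cases $C$ is classified correctly and its removal preserves the
invariant.
\end{proof}

\subsection{Symbolic Operations and Space}
\begin{proposition}\label{prop:cost}
$\PeelMec(P)$ uses $O(n\log n)$ symbolic operations and
$\lceil\log_2 n\rceil+O(1)$ sets.
\end{proposition}
\begin{proof}
Suppose that Line~\ref{l:double} finds $C$. Since $C$ is a bottom SCC of
$G[S]$, Lemma~\ref{lem:bottom} shows that no call with $k\ge|C|$ returns
$\emptyset$. So the last value of $k$ is less than $2|C|$, and the values tried
sum to less than $4|C|$. An iteration that removes $C$ thus costs
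$O(|C|\log n)$ operations; this also holds if it skips Line~\ref{l:double}.
The removed sets partition $V$, so the total is $O(n\log n)$, including the
construction of the bit sets. Apart from the bit sets, the algorithm holds
$O(1)$ sets and $O(1)$ counters.
\end{proof}

Propositions~\ref{prop:correct} and~\ref{prop:cost} give the main theorem.

\begin{theorem}\label{thm:main}
A deterministic algorithm finds the MEC decomposition of an $n$-vertex MDP with
$O(n\log n)$ symbolic operations and $O(\log n)$ symbolic space.
In particular, for every $0<\epsilon\le1/2$, it uses $O(n^{2-\epsilon}\log n)$
symbolic operations and $O(n^\epsilon\log n)$ symbolic space.
\end{theorem}

\section{Symbolic Qualitative Analysis of Parity Objectives}\label{sec:parity}
A play of an MDP is an infinite path in which player~1 chooses the successors
of vertices in $V_1$ and the other successors are drawn at random.
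The \emph{reachability objective} for $T\subseteq V$ asks that the play visit
$T$. The \emph{parity objective} for priorities $p\colon V\to\{0,\dots,2d\}$,
$d\ge1$, asks that the least priority seen infinitely often be even.
As in~\cite{CDHS21}, the sets $\{v\mid p(v)\ge j\}$ are part of the input.
The \emph{almost-sure winning set} consists of the vertices from which player~1
can satisfy the objective with probability one.
Call an EC \emph{good} if it is nontrivial and its least priority is even.
We use two classical characterizations~\cite{CY95,dA97,BK08}.
\begin{itemize}
\item[(i)] The almost-sure winning set for reaching $T$ is the largest set $A$
such that $\ROut(A)\subseteq T$ and every vertex of $A$ has a path to $T$ in
$G[A]$.
\item[(ii)] The almost-sure winning set of a parity objective equals that for
reaching the union of the good ECs.
\end{itemize}

\subsection{Almost-sure Reachability}
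Let $\Bottom_T$ be $\Bottom$ with the initialization $W\gets S\setminus T$ at
Line~\ref{l:init}. The proof of Lemma~\ref{lem:elect} is unchanged, with
part~(b) restricted to sets $C$ disjoint from $T$. Any returned set lies in
$F\subseteq W$. Hence Lemma~\ref{lem:bottom} holds for $\Bottom_T$ with
``bottom SCC'' replaced by ``bottom SCC disjoint from $T$''.

\para{Algorithm Description.}
Start with $S=V$ and repeat the following. If $\ROut(S)\setminus T$ is
nonempty, remove it from $S$. Otherwise remove the first nonempty result of
$\Bottom_T(S,k)$ for $k=1,2,4,\dots,2^\ell$. If there is none, return $S$.

\begin{theorem}\label{thm:reach}
The almost-sure winning set of a reachability objective can be found with
$O(n\log n)$ symbolic operations and $O(\log n)$ symbolic space.
\end{theorem}
\begin{proof}
Let $A$ be the set in~(i). The inclusion $A\subseteq S$ is preserved: a vertex
of $A$ in $\ROut(S)$ lies in $\ROut(A)\subseteq T$, and no vertex of a bottom
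SCC disjoint from $T$ reaches $T$ in $G[S]$. At termination
$\ROut(S)\subseteq T$ and every bottom SCC of $G[S]$ meets $T$. So $S$ has both
properties in~(i), and $S=A$. The last iteration costs $O(n\log n)$ operations.
The other iterations and the space are bounded as in
Proposition~\ref{prop:cost}.
\end{proof}

\subsection{Parity Objectives}
We search in both edge directions and charge each split to its smaller part,
as in the Streett algorithms of~\cite{HT96,CHLOT18}. Exchanging $\Pre$ and
$\Post$ runs $\Bottom$ on the reversed graph.

\para{Algorithm Description.}
Keep a set $Y$, initially empty, and a stack of disjoint sets, initially
holding $V$. Sets with fewer than two vertices are dropped instead of pushed.
While the stack is nonempty, pop a set $S$ and do the following.
\begin{enumerate}
\item Find the least priority $j$ in $S$ by binary search. Let $D$ consist of
$\ROut(S)$ and, if $j$ is odd, the vertices of $S$ with priority $j$.
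If $D\neq\emptyset$, push $S\setminus D$.
\item If $D=\emptyset$, run $\Bottom(S,k)$ on both the graph and its reverse
for $k=1,2,4,\dots$, until some call returns a nonempty set $C$.
If $C=S$, add $S$ to $Y$. Otherwise push $C$ and $S\setminus C$, the smaller
one last.
\end{enumerate}
Finally, apply Theorem~\ref{thm:reach} with target $Y$.

\begin{theorem}
The almost-sure winning set of a parity objective can be found with
$O(n\log^2 n+n\log d)$ symbolic operations and $O(\log n)$ symbolic space.
\end{theorem}
\begin{proof}
Every set added to $Y$ is a good EC. Conversely, a good EC contained in $S$
avoids $D$. Being strongly connected, it also lies within one part of any
split. So each good EC is at all times contained in $Y$ or in one set on the
stack. At the end $Y$ is the union of the good ECs, and~(ii) gives correctness.

Each iteration removes a vertex from the stack for good or splits a set into
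two nonempty parts. There are therefore at most $2n$ iterations, and Step~1
costs $O(n+n\log d)$ in total. An execution of Step~2 with $C=S$ costs
$O(|S|\log n)$, and these sets $S$ are disjoint. If $C\ne S$, then $C$ is a
bottom SCC for one edge direction. For the other direction $S\setminus C$ has
no edge to $C$, so it contains a bottom SCC. By Lemma~\ref{lem:bottom} the
search costs $O(\min(|C|,|S\setminus C|)\log n)$, which we charge to the
vertices of the smaller part. A vertex is in the smaller part at most
$\log_2 n$ times, so the splits cost $O(n\log^2 n)$ in total.

Each set on the stack is at least as large as all sets above it together, since
both steps preserve this property. Hence the stack holds $O(\log n)$ sets.
\end{proof}

\section{Conclusion}
A bitwise election finds a bottom SCC at a cost nearly proportional to the size
of the smallest one. This suffices for a near-linear symbolic MEC algorithm in
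logarithmic space, so the bounds of~\cite{CDHS21} can be met without trading
space for time. We leave open whether $O(n)$ symbolic operations suffice.
It would also be useful to test the algorithm on decision diagrams, where the
Boolean state variables can serve as the bit sets.

\end{document}
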